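\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finiteness of cyclotomic difference sets of a given index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC2020: 05B10, 11T22, 11T24, 11G30.
Keywords: difference set, Gauss sum, Jacobi sum, $2$-adic valuation, Runge's method.}

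\begin{abstract}
It is conjectured that, for even $m$ other than $2$, $4$ and $8$, the $m$th powers in a finite field $\F_q$, with or without zero, never form a nontrivial difference set. This is known for $m\leqslant22$, and for $m=24$ when $q$ is prime. We prove that for every $m$ the conjecture has at most finitely many exceptions $q$, and that these satisfy $\log\log q\leqslant Cm$ with an effective absolute constant $C$. The proof combines a $2$-adic analysis of Xia's equations on Gauss sums with Runge's method, and needs no machine computation. We also prove the conjecture for all $m$ when $q$ is a square. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a $k$-element subset of a finite abelian group $A$. One calls $D$ a \emph{$(|A|,k,\lambda)$-difference set} when every nonzero element of $A$ has exactly $\lambda$ representations $x-y$ with $x,y\in D$. Its \emph{order} is $n=k-\lambda$, and it is \emph{nontrivial} if $n>1$. Some of the oldest examples are multiplicative subgroups of finite fields, and these are our subject.

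\begin{notation}
Throughout, $p$ is a prime and $q=mf+1$ is a power of $p$, where $m$ and $f$ are positive integers. We write $H_{q,m}$ for the subgroup of index $m$ in $\F_q^*$, and $M_{q,m}$ for $H_{q,m}\cup\{0\}$.
\end{notation}

Difference sets of the form $H_{q,m}$ or $M_{q,m}$ in the additive group of $\F_q$ are called \emph{cyclotomic} or \emph{modified cyclotomic}, respectively. Counting differences shows that in the two cases
\begin{equation}\label{count}
f=\lambda m+1\qquad\text{and}\qquad f=\lambda m-1.
\end{equation}

Paley \cite{Paley} found the examples with $m=2$, and Chowla \cite{Chowla} found examples with $m=4$. For prime fields, Lehmer \cite{Lehmer} excluded odd $m$ and settled the cases $m\leqslant8$, finding further examples with $m=4$ and $m=8$. Her results were carried over to all odd $q$ in \cite{Hall,Storer}. Over the following decades, formulas for cyclotomic numbers were used to exclude $m=10,12,\dots,20$ in prime fields, one value at a time; see \cite[Section~1]{Xia} for references.

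Xia \cite{Xia} replaced the cyclotomic numbers by a system of polynomial equations satisfied by Gauss sums. He showed that $M_{16,3}$ is the only nontrivial example with $m$ odd. By Gr\"obner basis computations he also excluded every even $m$ with $10\leqslant m\leqslant22$, for all $q$. Evans and Van Veen \cite{EV} then excluded $m=24$ for prime $q$, again with a computer. According to the recent account in \cite{Sun}, this is where the list ends. What remains of the classification proposed in \cite[Conjecture~5.2]{Xia} is the following statement; for prime $q$ see also \cite{TZ}.

\begin{conjecture}\label{conj}
If $m\geqslant10$ is even, then neither $H_{q,m}$ nor $M_{q,m}$ is a nontrivial difference set in $\F_q$.
\end{conjecture}

To our knowledge, there was no even $m\geqslant26$ for which the number of exceptions $q$ was known to be finite. Two sufficient conditions for such finiteness are given in \cite[Subsection~5.4]{Xia}, but they have been checked only by computation for small $m$.

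In this paper we prove finiteness for all $m$ at once, with an effective bound. If $m\notin\{2,4,8\}$ and $H_{q,m}$ or $M_{q,m}$ is a nontrivial difference set, then
\begin{equation}\label{mainbound}
\log\log q\leqslant Cm,
\end{equation}
where $C$ is an absolute constant (Theorem~\ref{main}). We also show that $M_{16,3}$ is the only nontrivial example, for any $m$, in a field of square order (Theorem~\ref{square}). We do not prove Conjecture~\ref{conj} in full.

The starting point is Xia's system, which we study $2$-adically. We show that its solution set has dimension at most one. An isolated solution has bounded height. On a curve of solutions, $q$ and the Jacobi sums become algebraic functions. If the Jacobi sums were integral over $\Q[q]$, then their leading terms at $q=0$ would give a solution of a second system in $2$-adic units. Congruences modulo $8$ show that such a solution exists only for $m=2$, $4$ or $8$. Hence some Jacobi sum has a pole at a finite value of $q$, and this is the situation in which Runge's method \cite{Runge} bounds the integral points.

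The paper is arranged as follows. Section~\ref{prelim} recalls Xia's system and the Diophantine estimates that we need. Section~\ref{clevel} deals with the second system, and Section~\ref{glevel} applies the result to curves of solutions of the first. The two main theorems are proved in Section~\ref{results}, which ends with the problems left open.

\section{Preliminaries}\label{prelim}

\subsection{Gauss and Jacobi sums}

Let $\chi$ be a multiplicative character of order $m$ on $\F_q$. For integers $i,j$ with $i,j,i+j\not\equiv0\pmod m$, put
$$
G(\chi^i)=\sum_{x\in\F_q^*}\chi^i(x)\zeta_p^{\tr(x)},\qquad
J(\chi^i,\chi^j)=\sum_{x\in\F_q\setminus\{0,1\}}\chi^i(x)\chi^j(1-x),
$$
where $\zeta_p$ is a primitive complex $p$th root of unity and $\tr$ is the trace to $\F_p$. Then $J(\chi^i,\chi^j)=G(\chi^i)G(\chi^j)/G(\chi^{i+j})$; see \cite[Chapter~2]{BEW}.

\begin{notation}
When $m$ is even we put $\ell=m/2$, and we let $\Gamma$ be the set of pairs $(i,j)\in(\Z/m\Z)^2$ such that $i$, $j$ and $i+j$ are all nonzero.
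\end{notation}

For even $m\geqslant4$, the \emph{system on $g$-level} of \cite{Xia} is
\begin{equation}\label{g}
\begin{cases}
\sum\limits_{t=0}^{m-1}(-1)^tg_tg_{2s-t}=0,& s\not\equiv0\pmod\ell,\\
g_sg_{-s}=(-1)^s,& s\not\equiv0\pmod m,\\
h^sg_sg_{s+\ell}=g_{2s}g_\ell,& s\not\equiv0\pmod\ell,\\
h^\ell=1.
\end{cases}
\end{equation}
The unknowns are $g_0,\dots,g_{m-1},h$, and subscripts of $g$ are read modulo $m$. We denote the solution set over $\overline\Q$ by $L_m$. The next proposition consists of \cite[Theorem~4.1]{Xia} and of \cite[Theorem~4.2]{Xia} together with its proof.

\begin{proposition}\label{xia}
The following hold.
\begin{itemize}
\item[(a)] For odd $m$, the only nontrivial difference set of the form $H_{q,m}$ or $M_{q,m}$ is $M_{16,3}$.
\item[(b)] Let $m\geqslant4$ be even, and suppose that $H_{q,m}$ or $M_{q,m}$ is a difference set. Put $\varepsilon=-1$ in the first case and $\varepsilon=m-1$ in the second. Then a solution of \eqref{g} is given by
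$$
g_0=\varepsilon/\sqrt q,\qquad g_t=G(\chi^t)/\sqrt q\quad(0<t<m),\qquad h=\chi(4).
$$
\end{itemize}
\end{proposition}

For any solution of \eqref{g} with $g_0\neq0$, define
\begin{equation}\label{Y}
Y_{i,j}=\frac{g_ig_j}{2g_0g_{i+j}},\qquad(i,j)\in\Gamma.
\end{equation}
At the solution in Proposition~\ref{xia}(b) we have $2\varepsilon Y_{i,j}=J(\chi^i,\chi^j)$.

\subsection{Heights and integral points}

Let $\hgt$ denote the absolute logarithmic height on $\overline\Q^{\,\nu}$. Part~(a) below is the B\'ezout inequality \cite{Heintz}. Part~(b) follows from the arithmetic B\'ezout inequality \cite[Corollary~2.11]{KPS}, and is a special case of \cite[Proposition~2.6]{BS}.

\begin{proposition}\label{bezout}
Let $V\subseteq\overline\Q^{\,\nu}$ be defined by polynomials of degree at most $3$ whose coefficients are integers of absolute value at most $B$, where $B\geqslant1$.
\begin{itemize}
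\item[(a)] The degrees of the irreducible components of $V$ add up to at most $3^\nu$.
\item[(b)] Every isolated point $\xi$ of $V$ satisfies $\hgt(\xi)\leqslant3^\nu\nu\,(\log B+2\log(\nu+1))$.
\end{itemize}
\end{proposition}

We need one case of Runge's theorem \cite{Runge}, in the quantitative form due to Walsh \cite{Walsh}.

\begin{proposition}\label{runge}
Let $\Phi\in\Z[X,T]$ be irreducible over $\Q$, of positive degree in $T$, of degree at most $d$ in each variable, and with coefficients of absolute value at most $B$. Suppose that the leading coefficient of $\Phi$ with respect to $T$ is a nonconstant polynomial in $X$. Then every zero $(x,t)\in\Z^2$ of $\Phi$ satisfies
$$
\max(|x|,|t|)\leqslant(2d)^{18d^7}B^{12d^6}.
$$
\end{proposition}

\section{System on $c$-level}\label{clevel}

For $m=2\ell$, we call
\begin{equation}\label{c}
\begin{cases}
c_{2s}+(-1)^sc_s^2+2\sum\limits_{0<t<s}(-1)^tc_tc_{2s-t}=0,&0<s<\ell,\\
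c_tc_{m-t}=(-1)^{t+\ell}c_\ell^2,&0<t<m,\\
h^tc_tc_{\ell+t}=c_{2t}c_\ell,&0<t<\ell,\\
c_1=1,\quad h^\ell=1
\end{cases}
\end{equation}
the \emph{system on $c$-level}. Its unknowns are $c_1,\dots,c_{m-1},h$, and here the subscripts are integers, not residues. It is modelled on the leading terms of Gauss sums in Stickelberger's congruence \cite[Chapter~11]{BEW}, though we shall not use that congruence.

\begin{notation}
Let $v$ be the valuation on $\overline\Q_2$ with $v(2)=1$. Let $\OO$ be its valuation ring and $\MM$ the maximal ideal of $\OO$. Congruences in this section are taken in $\OO$.
\end{notation}

For $m=4$ and $m=8$ the system has solutions in units of $\OO$, namely
$$
(c_t)=(1,1,-1),\ h=-1\qquad\text{and}\qquad
(c_t)=\left(1,1,\tfrac13,-\tfrac13,-\tfrac13,\tfrac19,-\tfrac19\right),\ h=1.
$$
Our aim is to show that this happens for no other even $m\geqslant4$. For the rest of the section we assume that $\ell\geqslant3$, and we fix a solution of \eqref{c} in units of $\OO$.

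\subsection{Identities}

For positive integers $i,j$ with $i+j<m$, and for $0<s<\ell$, put
$$
R(i,j)=\frac{c_ic_j}{c_{i+j}},\qquad \kappa_s=\frac{c_s^2}{c_{2s}},\qquad
Q_s=\sum_{0<t<s}(-1)^tR(t,2s-t).
$$
The first line of \eqref{c} says that
\begin{equation}\label{kappa}
\kappa_s=(-1)^{s-1}(1+2Q_s).
\end{equation}
In particular $\kappa_s\equiv1\pmod2$ and $c_2=1$. The second and third lines give
\begin{equation}\label{reflect}
c_{\ell+t}=h^{-t}\frac{c_\ell c_t}{\kappa_t},\qquad
c_{\ell-t}=(-h)^t\frac{c_\ell\kappa_t}{c_t},\qquad 0<t<\ell.
\end{equation}
Thus $R(t,\ell-t)=(-h)^t\kappa_t$. The left side is unchanged by $t\mapsto\ell-t$, so \eqref{kappa} yields
\begin{equation}\label{Qsym}
1+2Q_{\ell-s}=h^{2s}(1+2Q_s),\qquad0<s<\ell.
\end{equation}
The second line of \eqref{c} also gives $(-1)^iR(i,m-2s-i)=R(i,2s)$, and so
\begin{equation}\label{Qdual}
Q_{\ell-s}=\sum_{0<i<\ell-s}R(i,2s),\qquad0<s<\ell.
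\end{equation}

Now let $0<2s<\ell$. Substitution from \eqref{reflect} gives the following relations for the terms of \eqref{Qdual}:
\begin{align}
R(\ell-2s-i,2s)&=h^{2s}R(i,2s)\,\kappa_{i+2s}/\kappa_i,&&0<i<\ell-2s,\label{r1}\\
R(\ell-2s,2s)&=h^{2s}\kappa_{2s},\label{r2}\\
R(\ell-2s+j,2s)&=(-1)^jh^{2s}\kappa_j\kappa_{2s-j}/R(j,2s-j),&&0<j<s.\label{r3}
\end{align}
If $\ell=2N$, we apply \eqref{reflect} with $t=N-s$ to $c_{N+s}$, and then use \eqref{r2}. This gives
\begin{equation}\label{r4}
R(N-s,2s)=(-h)^{s-N}R(\ell-2s,2s)=(-h)^{s-N}h^{2s}\kappa_{2s}.
\end{equation}

\begin{lemma}\label{identity}
We have $\ell=2N$ for an integer $N\geqslant2$, and $h=\pm1$. If $h=1$, then $N$ is even. Moreover, for $0<s<N$,
\begin{equation}\label{key}
\sum_{0<j<s}(-1)^j\frac{R_j^2-\kappa_j\kappa_{2s-j}}{R_j}
=\bigl(1+(-h)^{N-s}\bigr)\kappa_{2s}+\sum_{0<i<N-s}R(i,2s)\Bigl(1+\frac{\kappa_{i+2s}}{\kappa_i}\Bigr),
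\end{equation}
where $R_j=R(j,2s-j)$.
\end{lemma}

\begin{proof}
Recall that a root of unity $\zeta\neq1$ satisfies $v(\zeta-1)\leqslant1$, and that $v(\zeta-1)=0$ if $\zeta$ has odd order. Since $Q_1=0$, we have $h^2=1+2Q_{\ell-1}$ by \eqref{Qsym}. In particular $h^2\equiv1\pmod2$.

By \eqref{Qdual}, $Q_{\ell-1}=\sum_{i=1}^{\ell-2}R(i,2)$. Modulo $2$, the last term is $1$ by \eqref{r2}, and the terms with indices $i$ and $\ell-2-i$ agree by \eqref{r1}. If $\ell$ is odd, it follows that $Q_{\ell-1}\equiv1\pmod2$. But then $h^2$ has odd order, so $h^2=1$ and $Q_{\ell-1}=0$, a contradiction.

Hence $\ell=2N$. Now \eqref{r4} gives $Q_{\ell-1}\equiv1+R(N-1,2)\equiv0\pmod\MM$. Therefore $v(h^2-1)>1$, and so $h^2=1$. From $\kappa_N=R(N,N)=(-h)^N\kappa_N$ we see that $N$ is even if $h=1$.

Finally, \eqref{Qsym} now reads $Q_s=Q_{\ell-s}$. Expand $Q_{\ell-s}$ by \eqref{Qdual}. Use \eqref{r3} for $i>\ell-2s$, \eqref{r2} for $i=\ell-2s$ and \eqref{r4} for $i=N-s$, and pair the remaining terms by \eqref{r1}. The result is \eqref{key}.
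\end{proof}

\subsection{Congruences}

Put $\delta=\min_{0<t<m}v(c_t-1)\geqslant0$. Then $v(R(i,j)-1)\geqslant\delta$ for all $i,j$. Since $1+2\sum_{0<t<s}(-1)^t=(-1)^{s-1}$, it follows from \eqref{kappa} that
\begin{equation}\label{kapclose}
v(\kappa_s-1)\geqslant1+\delta,\qquad0<s<\ell.
\end{equation}
Modulo elements of valuation at least $1+\delta$, the right side of \eqref{key} is therefore the integer $1+(-h)^{N-s}+2(N-s-1)$. To this precision, \eqref{key} becomes
\begin{equation}\label{keyapprox}
\sum_{0<j<s}(-1)^j\frac{R_j^2-1}{R_j}\equiv
\begin{cases}
2(N-s)&\text{if }h=-1,\\
4\lfloor(N-s)/2\rfloor&\text{if }h=1,
\end{cases}
\qquad0<s<N.
\end{equation}

\begin{lemma}\label{delta}
We have $\delta>0$. If $h=1$, then $\delta\geqslant1$.
\end{lemma}

\begin{proof}
Suppose that $\delta=0$, or that $h=1$ and $\delta<1$. In both cases the left side of \eqref{keyapprox} has valuation at least $1+\delta$, which exceeds $2\delta$.

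Write $a\sim b$ for $v(a-b)>\delta$. Since $2\sim0$, we have $a\sim1$ if and only if $v(a^2-1)>2\delta$. Since $\kappa_s\sim1$, the relation $c_s\sim1$ implies $c_{2s}\sim1$.

We have $c_1=c_2=1$. Let $2\leqslant s<N$, and assume that $c_t\sim1$ for $t\leqslant2s-2$. Then $c_{2s}\sim1$, and so $R_j\sim1$ for $2\leqslant j<s$. These terms of \eqref{keyapprox} have valuation greater than $2\delta$, and hence so does the term with $j=1$. Thus $R_1\sim1$, which means that $c_{2s-1}\sim1$.

By induction, $c_t\sim1$ for $t\leqslant\ell-2$. As $N\leqslant\ell-2$, also $c_\ell\sim1$. Then \eqref{reflect} gives $c_t\sim1$ for all remaining $t$, contrary to the definition of $\delta$.
\end{proof}

\begin{lemma}\label{hone}
We have $h=1$.
\end{lemma}

\begin{proof}
Suppose that $h=-1$. Since $\delta>0$, the congruence \eqref{keyapprox} holds modulo $2\MM$. Taking $s=1$ shows that $N$ is odd, so $N\geqslant3$. Taking $s=2$ then shows that
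\begin{equation}\label{R13}
R(1,3)^2\not\equiv1\pmod{2\MM}.
\end{equation}
On the other hand, \eqref{reflect} and \eqref{kapclose} give
$$
c_{4t}\equiv c_{2t}^2,\qquad c_{2t}c_{2(N-t)}\equiv c_{2N}\pmod{2\MM},\qquad0<t<N.
$$

Put $\delta'=\min_{1\leqslant t\leqslant N}v(c_{2t}-1)>0$, and suppose that $\delta'\leqslant1$. The first congruence gives $v(c_{2t}-1)>\delta'$ for even $t\leqslant N$. The second, with $t=1$, gives $v(c_{2N}-1)>\delta'$, because $c_2=1$ and $N-1$ is even. It then gives $v(c_{2t}-1)>\delta'$ for every odd $t<N$ as well, which is absurd.

Hence $\delta'>1$. But then $R(1,3)^2=\kappa_3c_6/c_4^2\equiv1\pmod{2\MM}$, contrary to \eqref{R13}.
\end{proof}

\begin{theorem}\label{nounits}
If $m\geqslant6$ is even and $m\neq8$, then the system \eqref{c} has no solution in units of $\OO$.
\end{theorem}

\begin{proof}
Suppose that it has one. By the three lemmas, $h=1$, $N=m/4$ is even, and $\delta\geqslant1$. As $m\neq8$, we have $N\geqslant4$. Write $c_t=1+2e_t$ with $e_t\in\OO$, and put
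$$
S_s=e_1+e_3+\dots+e_{2s-1}\quad(0<s\leqslant\ell),\qquad S_0=0.
$$

\underline{Step 1. Expansions modulo $8$.} By \eqref{kapclose}, $\kappa_s\equiv1\pmod4$. So $c_{2s}\equiv1\pmod4$, that is, $e_t\equiv0\pmod2$ for even $t$. Hence $R(t,2s-t)\equiv1+2(e_t+e_{2s-t})\pmod4$. From \eqref{kappa} and $c_{2s}=c_s^2/\kappa_s$ we obtain
\begin{equation}\label{mod8}
\kappa_s\equiv1+4(S_s+e_s),\qquad c_{2s}\equiv1+4(S_s+e_s^2)\pmod8,\qquad0<s<\ell.
\end{equation}

In the rest of the proof, equalities involving $e_t$ and $S_s$ are meant in the field $\OO/\MM$ of characteristic $2$. Reading \eqref{reflect} modulo $4$ gives
\begin{equation}\label{esym}
e_{\ell+t}=e_t,\qquad e_{\ell-t}=e_t+t,\qquad0<t<\ell.
\end{equation}
Summing over odd $t$, we get
\begin{equation}\label{Ssym}
S_N=N/2,\qquad S_{N+i}=S_N+S_i,\qquad S_{N-i}=S_N+S_i+i,\qquad0\leqslant i\leqslant N.
\end{equation}

\underline{Step 2. The identity \eqref{key} modulo $8$.} Let $0<s<N$. By \eqref{mod8}, the terms of \eqref{key} satisfy
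$$
\frac{R_j^2-\kappa_j\kappa_{2s-j}}{R_j}=R_j\Bigl(1-\frac{c_{2s}^2}{c_{2j}c_{4s-2j}}\Bigr)
\equiv4\bigl(S_j+e_j^2+S_{2s-j}+e_{2s-j}^2\bigr)\pmod8
$$
and
\begin{align*}
R(i,2s)\Bigl(1+\frac{\kappa_{i+2s}}{\kappa_i}\Bigr)
&\equiv\bigl(1+2e_i+2e_{i+2s}\bigr)\bigl(2+4(S_i+e_i+S_{i+2s}+e_{i+2s})\bigr)\\
&\equiv2+4(S_i+S_{i+2s})\pmod8.
\end{align*}
Also $(1+(-1)^{N-s})\kappa_{2s}\equiv1+(-1)^{N-s}\pmod8$. After division by $4$, \eqref{key} therefore gives
\begin{equation}\label{div4}
\sum_{\substack{0<j<2s\\j\neq s}}(S_j+e_j^2)=\Bigl\lfloor\frac{N-s}2\Bigr\rfloor+\sum_{0<i<N-s}(S_i+S_{i+2s}).
\end{equation}
The left side equals $\sum_{j=1}^{2s-1}S_j+S_s+S_s^2+e_s^2$. By \eqref{Ssym}, the sum on the right equals
$$
\sum_{i=1}^{2s}S_i+\sum_{i=N-s}^{N+s-1}S_i=\sum_{i=1}^{2s}S_i+S_s+\frac{s(s+1)}2.
$$
Finally, $\lfloor(N-s)/2\rfloor=N/2-\lceil s/2\rceil$, and $\lceil s/2\rceil$ has the same parity as $s(s+1)/2$. So \eqref{div4} reduces to
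\begin{equation}\label{first}
(S_s+e_s)^2=S_{2s}+N/2,\qquad0<s<N.
\end{equation}

\underline{Step 3. The contradiction.} Let $s$ be even with $0<s<N$. By \eqref{reflect} we have $c_{2s}c_{2(N-s)}=c_{2N}\kappa_{2s}$. Read this modulo $8$ using \eqref{mod8}. As $e_s=e_{N-s}=e_N=e_{2s}=0$, we find that $S_{2s}=S_s+S_{N-s}+S_N$. By \eqref{Ssym} the right side is $s=0$. Together with \eqref{first}, this gives
\begin{equation}\label{second}
S_{2s}=0\quad\text{and}\quad S_s^2=N/2\qquad\text{for even $s$ with $0<s<N$}.
\end{equation}

If $N>4$, then \eqref{second} with $s=2$ and with $s=4$ shows that $N/2=S_4^2=0$ in $\OO/\MM$. If $N=4$, then $N/2=0$ in $\OO/\MM$ as well. By \eqref{second} and \eqref{Ssym}, it follows that $S_s=0$ for all even $s\leqslant2N$.

Now \eqref{first} gives $S_s=e_s$ for $0<s<N$, and this also holds for $s=N$. Consequently
$$
e_{2s-1}=S_s+S_{s-1}=e_s+e_{s-1},\qquad2\leqslant s\leqslant N.
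$$
Since $e_1=0$ and $e_t=0$ for even $t$, induction shows that $e_t=0$ for all $t<\ell$. But $e_{\ell-1}=e_1+1$ by \eqref{esym}. This contradiction proves the theorem.
\end{proof}

\section{Curves of solutions on $g$-level}\label{glevel}

In this section $m\geqslant4$ is even. The terms with indices $t$ and $2s-t$ in the first line of \eqref{g} are equal, so that line can be written as
\begin{equation}\label{paired}
2g_0g_{2s}+(-1)^sg_s^2+(-1)^{s+\ell}g_{s+\ell}^2+2\sum(-1)^tg_tg_{2s-t}=0.
\end{equation}
The sum runs over the unordered pairs $\{t,2s-t\}$ with $t\not\equiv0,2s,s,s+\ell\pmod m$.

\subsection{Dimension}

\begin{lemma}\label{bound}
Let $F$ be a field of characteristic $0$ with a real valuation $v$ such that $v(2)>0$. Then every solution of \eqref{g} in $F$ satisfies
$$
|v(g_t)|\leqslant\max\{0,-v(2g_0)\},\qquad0<t<m.
$$
\end{lemma}

\begin{proof}
Let $\mu=v(g_s)$ be the least of the numbers $v(g_t)$ with $0<t<m$. By the second line of \eqref{g}, the greatest of them is $-\mu$. Suppose that $\mu<\min\{0,v(2g_0)\}$. Then $s\neq\ell$, since $g_\ell^2=\pm1$. The third line of \eqref{g} gives $v(g_{s+\ell})=v(g_{2s})-\mu\geqslant0$. So in \eqref{paired} the term $(-1)^sg_s^2$ has valuation $2\mu$, and every other term has larger valuation. This is impossible.
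\end{proof}

\begin{proposition}\label{dimension}
The function $g_0$ has finite fibres on $L_m$. In particular, $\dim L_m\leqslant1$.
\end{proposition}

\begin{proof}
Otherwise the generic point of a component of some fibre is a solution of \eqref{g} in which $g_0$ is algebraic and some $g_t$ is transcendental. Extend the $2$-adic valuation to $\Q(g_0)$. It extends further to $\Q(g_0,g_t)$ with any prescribed real value at $g_t$, and then to the field generated by the solution. This contradicts Lemma~\ref{bound}.
\end{proof}

\subsection{Poles of the Jacobi sums}

The following theorem concerns the quantities $Y_{i,j}$ of \eqref{Y} at the generic point of a curve in $L_m$.

\begin{theorem}\label{poles}
Let $m\geqslant6$ be even with $m\neq8$. Suppose that \eqref{g} has a solution in a finite extension $F$ of $\Q(g_0)$, where $g_0$ is transcendental. Then some $Y_{i,j}$ is not integral over $\Q[1/g_0]$.
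\end{theorem}

\begin{proof}
Put $z=1/(2g_0)$, and suppose that every $Y_{i,j}$ is integral over $\Q[z]$. We shall construct a solution of \eqref{c} in units of $\OO$.

\underline{Step 1. Specialization at $z=0$.} The minimal polynomial of $Y_{i,j}$ over $\Q(z)$ has coefficients in $\Q[z]$. Consider the Gauss valuation on $\Q(z)$, whose value on a polynomial is the least $2$-adic valuation of its coefficients. It vanishes on $2g_0$. By Lemma~\ref{bound}, $Y_{i,j}$ is a unit for every extension of this valuation to $F$. So the coefficients of the minimal polynomial lie in $\Z_{(2)}[z]$, where $\Z_{(2)}=\Q\cap\Z_2$.

Choose a place $P$ of the function field $F$ at which $z$ vanishes, and embed its residue field in $\overline\Q_2$. By what we have just shown, $Y_{i,j}$ is regular at $P$, and its value $y_{i,j}=Y_{i,j}(P)$ lies in $\OO$. Dividing the first line of \eqref{g} by $2g_0g_{2s}$ and evaluating at $P$, we get
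\begin{equation}\label{ysum}
1+\sum_{t\not\equiv0,2s}(-1)^ty_{t,2s-t}=0,\qquad s\not\equiv0\pmod\ell.
\end{equation}
Pairing the terms as in \eqref{paired} gives $y_{s,s}+y_{s+\ell,s+\ell}\equiv1\pmod2$. The third line of \eqref{g} gives $Y_{s,s}Y_{s+\ell,s+\ell}=h^{-2s}g_\ell^2z^2$, which vanishes at $P$. Hence one of $y_{s,s}$ and $y_{s+\ell,s+\ell}$ is zero, and the other is a unit of $\OO$. The set
$$
\Lambda=\{0\}\cup\{s\in\Z/m\Z\mid s\neq0,\ell\text{ and }y_{s,s}\neq0\}
$$
thus contains exactly one element of each pair $\{s,s+\ell\}$.

\underline{Step 2. Orders of vanishing.} Scale the order function at $P$ so that $\ord z=1/2$. For $t\neq0$ in $\Z/m\Z$ put $\gamma_t=zg_t$ and $\beta_t=\ord\gamma_t$, and put $\beta_0=0$. Then $\beta_t+\beta_{-t}=1$ for $t\neq0$, and in particular $\beta_\ell=1/2$. We have $Y_{i,j}=\gamma_i\gamma_j/\gamma_{i+j}$ and $Y_{i,j}Y_{-i,-j}=z^2$. The regularity of $Y_{i,j}$ and $Y_{-i,-j}$ at $P$ therefore gives
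\begin{equation}\label{subadd}
0\leqslant\beta_i+\beta_j-\beta_{i+j}\leqslant1.
\end{equation}
This also holds when $(i,j)\notin\Gamma$, as the middle expression is then $0$ or $1$. For $t\neq0$ we deduce that $1-\beta_t=\beta_{(m-1)t}\leqslant(m-1)\beta_t$. So $\beta_t>0$, and by symmetry $\beta_t<1$.

If $0\neq s\in\Lambda$, then $\beta_{2s}=2\beta_s$. The third line of \eqref{g} then gives
\begin{equation}\label{shift}
\beta_{s+\ell}=\beta_s+1/2,\qquad s\in\Lambda,
\end{equation}
the case $s=0$ being clear. For $i,j\in\Lambda$, apply \eqref{subadd} to both $(i,j)$ and $(i+\ell,j+\ell)$. By \eqref{shift} the two middle expressions differ by $1$, and so $\beta_{i+j}=\beta_i+\beta_j$. Also, \eqref{shift} shows that $\beta_{t+\ell}\equiv\beta_t+1/2\pmod\Z$ for every $t$.

It follows that $t\mapsto\beta_t$ induces a homomorphism $\Z/m\Z\to\Q/\Z$. It is injective, because $0<\beta_t<1$ for $t\neq0$. Hence there is an integer $a$ prime to $m$ such that $\beta_{at}=t/m$ for $0<t<m$. Replacing $g_t$ by $g_{at}$ and $h$ by $h^a$ preserves \eqref{g} and permutes the $Y_{i,j}$. So we may assume that
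$$
\beta_t=t/m,\qquad0<t<m.
$$

\underline{Step 3. Leading coefficients.} For $0<t<m$, let $c_t\in\overline\Q_2^{\,*}$ be the value of $\gamma_t/\gamma_1^t$ at $P$. Then $c_1=1$, and for $0<i,j<m$ we have
$$
y_{i,j}=\begin{cases}c_ic_j/c_{i+j}&\text{if }i+j<m,\\0&\text{if }i+j>m.\end{cases}
$$
Thus \eqref{ysum} is the first line of \eqref{c}. The other lines, with $h(P)$ in place of $h$, follow from $\gamma_t\gamma_{m-t}=(-1)^{t+\ell}\gamma_\ell^2$ and $h^t\gamma_t\gamma_{\ell+t}=\gamma_{2t}\gamma_\ell$.

It remains to show that the $c_t$ are units. Since $c_t/c_{t+1}=y_{1,t}\in\OO$, we have
$$
0=v(c_1)\geqslant v(c_2)\geqslant\dots\geqslant v(c_{m-1}).
$$
For $0<s<\ell$ the number $y_{s,s}$ is nonzero, hence a unit, so $v(c_{2s})=2v(c_s)$. Therefore $v(c_t)=0$ whenever $t<m$ is a power of $2$. One such power is at least $\ell$, so $v(c_t)=0$ for all $t\leqslant\ell$. The second line of \eqref{c} gives the same for $t>\ell$. This contradicts Theorem~\ref{nounits}.
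\end{proof}

\section{Finiteness, nonexistence and open problems}\label{results}

\subsection{Difference sets of a given index}

\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ with the following property. If $m\notin\{2,4,8\}$ and $H_{q,m}$ or $M_{q,m}$ is a nontrivial difference set in $\F_q$, then $\log\log q\leqslant Cm$. In particular, for each such $m$ there are at most finitely many such $q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{xia}(a), we may assume that $m$ is even. All constants implied by $O$ below are absolute and effective. We have to show that $\log q\leqslant e^{O(m)}$.

Let $\varepsilon$ be as in Proposition~\ref{xia}(b). We first lower the degrees in \eqref{g}. Introduce unknowns $h_1,\dots,h_\ell$ with $h_{s+1}=h_1h_s$ for $0<s<\ell$ and $h_\ell=1$, and use them in place of the powers of $h$. Introduce also an unknown $y$ with $yg_0=\varepsilon$. We obtain an algebraic set $V\subseteq\overline\Q^{\,\nu}$, where $\nu=m+\ell+1$. It is defined by polynomials of degree at most $3$ with integer coefficients of absolute value at most $m$, and it is isomorphic over $\Q$ to the part of $L_m$ where $g_0\neq0$. Proposition~\ref{xia}(b) gives a point $\xi\in V$ with $y(\xi)=\sqrt q$.

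If $\xi$ is an isolated point of $V$, then $\frac12\log q\leqslant\hgt(\xi)\leqslant e^{O(m)}$ by Proposition~\ref{bezout}(b), and we are done. Otherwise, by Proposition~\ref{dimension}, $\xi$ lies on a $\Q$-irreducible component $Z$ of $V$ of dimension one, and $y$ is nonconstant on each geometric component of $Z$. By Proposition~\ref{bezout}(a), $\deg Z\leqslant3^\nu$.

\underline{Step 1. A plane curve with an integral point.} For $r\geqslant1$ consider the polynomial function
$$
w_r=\sum_{(i,j)\in\Gamma}\bigl((-1)^{i+j}yg_ig_jg_{-i-j}\bigr)^r=\sum_{(i,j)\in\Gamma}(2\varepsilon Y_{i,j})^r
$$
on $Z$. Suppose that $w_1,\dots,w_{|\Gamma|}$ were all integral over $\Q[y^2]$. By Newton's identities the same would be true of the elementary symmetric functions of the $Y_{i,j}$, and hence of each $Y_{i,j}$. This contradicts Theorem~\ref{poles}. So we may fix $r<m^2$ such that $w=w_r$ is not integral over $\Q[y^2]$.

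Let $\pi=(y^2,w)\colon Z\to\mathbb{A}^2$. Let $\Phi\in\Z[X,T]$ be a primitive $\Q$-irreducible polynomial defining the closure of $\pi(Z)$. It has positive degree in $T$, because $y^2$ is nonconstant. Its leading coefficient with respect to $T$ is nonconstant, because $w$ is not integral over $\Q[y^2]$.

Now $w(\xi)=\sum_{(i,j)\in\Gamma}J(\chi^i,\chi^j)^r$ is an algebraic integer. The Galois group of the $m$th cyclotomic field permutes the terms of this sum, so $w(\xi)\in\Z$. Thus $(q,w(\xi))$ is an integer zero of $\Phi$, and Proposition~\ref{runge} gives
\begin{equation}\label{walsh}
\log q\leqslant18d^7\log(2d)+12d^6\log B.
\end{equation}
Here $d$ is the total degree of $\Phi$, and $B$ is the largest absolute value of its coefficients.

\underline{Step 2. Bounds for $d$ and $B$.} A general line pulls back under $\pi$ to a hypersurface of degree at most $4r$. Hence $d\leqslant4r\deg Z\leqslant e^{O(m)}$.

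Let $Z_0$ be a geometric component of $Z$. The function $y$ takes every value on the smooth projective model of $Z_0$, and at most $\deg Z_0$ points of that model lie at infinity. So $y$ omits at most $3^\nu$ values on $Z_0$. We may therefore choose $d^2+1$ points of $Z_0$ at which $y$ takes distinct positive integer values $a\leqslant d^2+1+3^\nu$. By Proposition~\ref{dimension}, each of them is an isolated point of the corresponding set $V\cap\{y=a\}$. By Proposition~\ref{bezout}(b), each has height at most $e^{O(m)}$. Let $\Sigma$ be the set of their images under $\pi$, together with all Galois conjugates of these images. The points of $\Sigma$ have height at most $\eta$, for some $\eta\leqslant e^{O(m)}$.

Every geometric component of the curve $\Phi=0$ contains more than $d^2$ points of $\Sigma$. By B\'ezout's theorem, a polynomial of degree at most $d$ that vanishes on $\Sigma$ is a constant multiple of $\Phi$. Put $K=(d+1)(d+2)/2$. The coefficient vector of $\Phi$ is then proportional to the vector of signed maximal minors of a $(K-1)\times K$ matrix, each row of which lists the monomials of degree at most $d$ at a point of $\Sigma$. Each row has height at most $d\eta$. Since $\Phi$ is primitive, we conclude that
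$$
\log B\leqslant K(d\eta+\log K)\leqslant e^{O(m)}.
$$
Substituting into \eqref{walsh} completes the proof.
\end{proof}

\subsection{Fields of square order}

When $q$ is a square there are no exceptions at all. The proof is elementary. It uses the standard device of finding a real character sum, in the spirit of the character method of \cite{Turyn}.

\begin{theorem}\label{square}
Suppose that $q$ is a square. Then $H_{q,m}$ is not a nontrivial difference set in $\F_q$, and $M_{q,m}$ is one if and only if $(q,m)=(16,3)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{xia}(a), we may assume that $m$ is even, so that $p$ is odd. Suppose that $D\in\{H_{q,m},M_{q,m}\}$ is a difference set of order $n>1$. Write $q=q_0^2$, and choose $a\in\F_q^*$ with $a^{q_0}=-a$. The map $x\mapsto x^{q_0}$ permutes $D$, and $\tr(ax^{q_0})=-\tr(ax)$. So the sum $\sum_{x\in D}\zeta_p^{\tr(ax)}$ is real. As $D$ is a difference set, this sum has absolute value $\sqrt n$. Hence $\sqrt n\in\Q(\zeta_p)$, and either $n$ or $pn$ is a square.

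\underline{Case 1. $D=H_{q,m}$.} By \eqref{count}, $m^2n=(m-1)q+1$. So $p\nmid n$, and $n=b^2$ for a positive integer $b$. Then $(mb-1)(mb+1)=(m-1)q$. As $p$ is odd, $q$ divides one of the two factors on the left. Thus $mb+1\geqslant q$, and so $b\geqslant f\geqslant n=b^2$. This contradicts $n>1$.

\underline{Case 2. $D=M_{q,m}$.} By \eqref{count}, $n=\lambda(m-1)$ and $q=\lambda m^2-(m-1)$. Put $e=\gcd(\lambda,m-1)$, and write $\lambda=e\lambda'$ and $m-1=e\mu$. Then $q/e=\lambda'm^2-\mu$ is a power of $p$, and it exceeds $1$ because $e<m<q$. Since $p\nmid m$ and $\gcd(\lambda',\mu)=1$, it follows that $p\nmid\lambda'\mu$.

So $n=e^2\lambda'\mu$ is a square, and $\lambda'=b^2$ and $\mu=c^2$ for positive integers $b$ and $c$. Now $(bm-c)(bm+c)$ is a power of $p$, and $p\nmid2c$. Hence $bm-c=1$, which gives $m-1\leqslant c\leqslant\sqrt{m-1}$. This forces $m=2$ and $b=c=e=1$, again contradicting $n>1$.
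\end{proof}

\subsection{Open problems}

Theorem~\ref{main} reduces Conjecture~\ref{conj} to a finite computation for each $m$, but the bound is far too large for that computation to be carried out. Nor does it exclude any planar difference set. For these $q=m^2+m+1$, and they are the case relevant to flag-transitive projective planes \cite{TZ}. To go further one must understand the isolated points of $L_m$. Any argument has to allow for the trivial difference set $\{1\}$, which gives a point of $L_m$ whenever $m+1$ is a prime power.

\begin{question}
Can \eqref{mainbound} be replaced by a bound for $q$ that is polynomial in $m$?
\end{question}

Xia \cite[Subsection~5.4]{Xia} also conjectures that $L_m$ is finite for all even $m\geqslant24$. Proposition~\ref{dimension} shows that $L_m$ has dimension at most one, and Theorem~\ref{poles} excludes the curves on which the $Y_{i,j}$ are integral, as true Jacobi sums are. His conjecture is therefore equivalent to a positive answer, for even $m\geqslant24$, to our last question.

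\begin{question}
Is every $Y_{i,j}$ integral over $\Q[1/g_0]$ on every curve contained in $L_m$?
\end{question}

\end{document}
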